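\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GHZ}{\mathrm{GHZ}}
\newcommand{\LU}{\mathsf{LU}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\simLU}{\sim_{\LU}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ov}[1]{\overline{#1}}

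\title{\bf One entanglement spread characterizes hypergraph-tensor states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hypergraph-tensor (HT) states are the tensor products of GHZ states shared by subsets of $D$ parties. For $D=2$ they are the states with flat entanglement spectrum. For $D=3$ they were characterized by Carrozza, Chevrier and Lionni through infinitely many multipartite entanglement spreads, and then by Akella through invariants of degree at most six. We construct, for every $D$, a single entanglement spread whose zeros, among all finite-dimensional $D$-partite pure states, are exactly the HT states. It is built from connected trace-invariants of degree at most $k_D=\max\{2D-1,2^{D-1}\}$. We prove that this degree is optimal for every $D$: there are an HT state and a non-HT state that agree on all invariants of smaller degree. Finally, for every $k\geq 2D-1$, we determine all the states that agree with a given HT state up to degree $k$. They are obtained by twisting it with phases, subject to an intersection condition that depends only on $\lfloor\log_2k\rfloor$.
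\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Two multipartite pure states carry the same entanglement when they are related by local unitary ($\LU$) transformations. The corresponding orbits are separated by the \emph{trace-invariants}, a family of polynomials labeled by edge-colored graphs (see \cite{CCL1} and references therein). For two parties, the connected trace-invariants are the moments of a reduced density matrix $\rho$, and two of them decide whether the entanglement spectrum is flat:
\begin{equation}\label{eq:bipartite}
\ln\Tr\rho^3-2\ln\Tr\rho^2=0\quad\Longleftrightarrow\quad\text{the non-zero eigenvalues of $\rho$ are all equal.}
\end{equation}
The quantity on the left is twice a difference of R\'enyi entropies, and is an example of an \emph{entanglement spread} \cite{Harrow}.

Carrozza, Chevrier and Lionni \cite{CCL2} extended the notion of spread to $D$ parties, and proposed the \emph{hypergraph-tensor} (HT) states as the counterpart of flat states. These are the tensor products of GHZ states shared by subsets of the parties. They proved that a tripartite state is HT if and only if two infinite families of spreads vanish on it \cite[Thm.~4.3]{CCL2}, and asked whether such a characterization exists for every $D$. For general $D$, they showed that one spread suffices within the restricted class of spectral HT states \cite[Prop.~5.9]{CCL2}.

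The tripartite problem has since been reduced to finitely many conditions by Akella \cite{Akella}. Building on the structure theorem of Zou et al.~\cite{Zou}, he proved that a tripartite state is HT if and only if its marginal, reflected and negativity spectra are flat (the last one up to signs). This gives a single diagnostic, which involves invariants of degree at most six. To our knowledge, no characterization by finitely many invariants, valid among all states, was available for $D\geq4$. One cannot obtain it by applying the tripartite result to groups of parties: the four-qubit cluster state is not HT, although each of its tripartitions is \cite{BFG}.

In this paper we extend \eqref{eq:bipartite} to any number of parties, and we find the exact degree of the invariants that this requires. It is
\begin{equation}
k_D=\max\{2D-1,\,2^{D-1}\},\qquad\text{that is,}\quad k_2=3,\quad k_3=5,\quad k_D=2^{D-1}\ \text{ for } D\geq4 .
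\end{equation}

\paragraph{Main results and outline.} In {\bf Sec.~\ref{sec:general}} we fix notations, introduce \emph{twisted} HT states, and recall how graphical equations give rise to spreads. In {\bf Sec.~\ref{sec:families}} we list five finite families of graphical equations and check that HT states obey them. Together they define a spread $\mathsf S_D$, built from connected invariants of degree at most $k_D$.

{\bf Sec.~\ref{sec:charac}} proves the main result, Thm.~\ref{thm:main}: \emph{for every $D$ and all local dimensions, $\mathsf S_D(\psi)=0$ if and only if $\psi$ is HT}. The first four families, whose size is linear in $D$, force the state to be HT up to a phase function (Prop.~\ref{prop:structure}). The fifth family, obtained by cutting hypercubes in half, removes the phases (Prop.~\ref{prop:cube}). As a consequence, every tensor factor of an HT state is HT (Cor.~\ref{cor:factors}).

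{\bf Sec.~\ref{sec:optimal}} studies what invariants of bounded degree can detect. Thm.~\ref{thm:fibres} describes, for each $k\geq2D-1$, all the states that agree with a given HT state up to degree $k$. Thm.~\ref{thm:optimal} shows that \emph{$k_D$ is optimal for every $D$}: no function of the invariants of smaller degree characterizes HT states. For three parties, this lowers the degree six of \cite{Akella} to five and shows that four is impossible.

Several ingredients have classical origins. Passing from inequalities to graphical equations by the Cauchy--Schwarz inequality is the method of \cite{CCL2}. The decomposition of a local Hilbert space under commuting algebras follows Bravyi and Vyalyi \cite{BV}. Our fourth family is modeled on J\'onsson's criterion for distributivity in modular lattices \cite{Jonsson}. The hypercube invariant is that of the second R\'enyi multi-entropy \cite{GKS}, and its sensitivity to phases is the cube argument of multiparty communication complexity \cite{BNS}. The proofs below do not rely on the earlier tripartite characterizations.

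\section{Generalities about spreads and graphical equations}\label{sec:general}

\subsection{Background and notations}

Throughout, $D\geq2$, $[D]=\{1,\dots,D\}$ and $\ov S=[D]\setminus S$. We omit braces around small sets, as in $\ov{i}$, $\ov{ij}$ or $S\cup j$. A \emph{state} is a unit vector $\psi\in\cH=\cH_1\otimes\cdots\otimes\cH_D$, with all $\cH_c$ finite-dimensional. We write $\psi\simLU\phi$ if the two states are related by local unitaries once the local spaces have been restricted to the supports of the states. The reduced density matrix on $\cH_S=\bigotimes_{c\in S}\cH_c$ is denoted by $\rho_S$, and the partial trace over $\cH_S$ by $\Tr_S$. Operators on $\cH_S$ are extended by the identity whenever needed.

\paragraph{Trace-invariants and spreads.} A \emph{$D$-colored graph} $G$ is a bipartite graph in which every vertex meets exactly one edge of each color $c\in[D]$. Its \emph{degree} $k(G)$ is its number of white vertices. The invariant $\Tr_G(\psi)$ is obtained by placing $\psi$ on the white vertices and $\ov\psi$ on the black ones, and contracting the indices of party $c$ along the edges of color $c$. It is multiplicative under disjoint unions of graphs and under tensor products of states. We write $\psi\equiv_k\phi$ if $\Tr_G(\psi)=\Tr_G(\phi)$ for every connected $G$ with $k(G)\leq k$.

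Suppose that $|\Tr_G(\psi)|\leq|\Tr_H(\psi)|$ for all states. The associated \emph{entanglement spread} \cite[Def.~2.8]{CCL2} is
\begin{equation}
R_{G,H}(\psi)=\ln|\Tr_H(\psi)|-\ln|\Tr_G(\psi)|\in[0,+\infty],
\end{equation}
with the value $+\infty$ when $\Tr_G(\psi)=0$. It is non-increasing under local operations ($\LO$) between pure states \cite[Prop.~2.11]{CCL2}. We call \emph{order} of $R_{G,H}$ the largest degree of a connected component of $G$ or $H$.

\paragraph{Hypergraph-tensor states.} A \emph{block} is a set $B\subset[D]$ with $|B|\geq2$, and a \emph{weight function} $\alpha$ assigns a positive integer to each block. Set
\begin{equation}
\GHZ_{B,n}=\frac1{\sqrt n}\sum_{y=1}^n\bigotimes_{c\in B}\ket y_c\,,\qquad\psi_\alpha=\bigotimes_{B}\GHZ_{B,\alpha(B)}\,.
\end{equation}
A state is \emph{HT} if it is $\LU$-equivalent to some $\psi_\alpha$.

\paragraph{Twisted states.} Let $\cB$ be the set of blocks with at least three elements, and let $\Omega=\prod_{B\in\cB}\{1,\dots,\alpha(B)\}$. For a \emph{phase function} $\theta:\Omega\to\mathbb R/2\pi\mathbb Z$, define
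\begin{equation}\label{eq:twisted}
\psi_{\alpha,\theta}=\Bigl(\bigotimes_{|B|=2}\GHZ_{B,\alpha(B)}\Bigr)\otimes\frac1{\sqrt{|\Omega|}}\sum_{y\in\Omega}e^{\ii\theta(y)}\bigotimes_{c=1}^D\ket{(y_B)_{B\ni c}}_c\,.
\end{equation}
Thus $\psi_{\alpha,0}=\psi_\alpha$. For $B\in\cB$, let $\delta_B\theta(y)=\theta(y)-\theta(y')$, where $y'$ is obtained from $y$ by resetting $y_B$ to $1$. The $\delta_B$ are commuting idempotents, so that
\begin{equation}
\theta=\sum_{\cF\subset\cB}\theta_\cF\,,\qquad\theta_\cF=\prod_{B\in\cF}\delta_B\prod_{B\notin\cF}(1-\delta_B)\,\theta\,.
\end{equation}
The \emph{component} $\theta_\cF$ depends only on the variables $y_B$ with $B\in\cF$. It is fixed by $\delta_B$ if $B\in\cF$, and annihilated by $\delta_B$ otherwise.

\begin{defi}
A phase function $\theta$ is \emph{$t$-intersecting} if $\delta_{B_1}\cdots\delta_{B_m}\theta=0$ whenever $m\leq t$ and $B_1\cap\dots\cap B_m=\emptyset$. Equivalently, if $\theta_\cF\neq0$, then any $t$ or fewer blocks of $\cF$ have a party in common.
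\end{defi}

\begin{lem}\label{lem:Helly}
If $\theta$ is $D$-intersecting, then it is $t$-intersecting for all $t$, and $\psi_{\alpha,\theta}\simLU\psi_\alpha$.
\end{lem}
\begin{proof}
If the blocks of $\cF$ have no common party, choose for each party a block that misses it. This gives at most $D$ blocks with empty intersection, so $\theta_\cF=0$. Every non-zero component therefore depends only on variables held by a single party, who can remove it by a diagonal unitary.
\end{proof}

\subsection{Spreads from graphical equations}

An \emph{open graph} $X$ is defined like a $D$-colored graph, except that some edges are replaced by \emph{legs}, each attached to one vertex. It defines a tensor $X(\psi)$ with one free index per leg. We write $|X|$ for its number of vertices, and $\ov X$ for the open graph obtained by exchanging black and white.

A \emph{graphical equation} is a pair $(X,Y)$ of open graphs with a bijection between their legs, respecting the colors of the legs and of the vertices that carry them. Its \emph{size} is $\max\{|X|,|Y|\}$. A state \emph{obeys} the equation if $X(\psi)$ and $Y(\psi)$ are non-zero and proportional, which we write $X(\psi)\propto Y(\psi)$. Gluing corresponding legs gives a closed graph $X\cdot\ov Y$ with $|X|+|Y|$ vertices, and $\Tr_{X\cdot\ov Y}(\psi)=\langle Y(\psi),X(\psi)\rangle$.

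\begin{lem}\label{lem:CS}
Let $\mathcal E$ be a finite set of graphical equations of size at most $k$, and set
\[
G=\bigsqcup_{(X,Y)\in\mathcal E}\bigl(X\cdot\ov Y\sqcup Y\cdot\ov X\bigr),\qquad H=\bigsqcup_{(X,Y)\in\mathcal E}\bigl(X\cdot\ov X\sqcup Y\cdot\ov Y\bigr).
\]
Then $R_{G,H}$ is a spread of order at most $k$, which vanishes exactly on the states obeying all the equations of $\mathcal E$. Moreover, $\psi\otimes\phi$ obeys a graphical equation if and only if both $\psi$ and $\phi$ do.
\end{lem}
\begin{proof}
We have $\Tr_G(\psi)=\prod|\langle Y(\psi),X(\psi)\rangle|^2$ and $\Tr_H(\psi)=\prod\|X(\psi)\|^2\|Y(\psi)\|^2$. The first claim follows from the Cauchy--Schwarz inequality and its equality case. The second follows from $X(\psi\otimes\phi)=X(\psi)\otimes X(\phi)$.
\end{proof}

\section{Families of graphical equations obeyed by hypergraph-tensor states}\label{sec:families}

\subsection{Four families of linear size}

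For $S\neq\emptyset$, the operator $\rho_S$ is an open graph with two vertices. A product $\rho_{S_1}\cdots\rho_{S_m}$, viewed as an operator on $\cH_{S_1\cup\dots\cup S_m}$, is an open graph with $2m$ vertices, and so are its partial traces. Products indexed by parties are taken in increasing order.

\paragraph{Flatness.} For every non-empty $S\subsetneq[D]$:
\begin{equation}\tag{E1}\label{E1}
\rho_S\,\psi\propto\psi\,.
\end{equation}

\paragraph{Commutation.} For all distinct $S,S'\subsetneq[D]$ with $S\cap S'\neq\emptyset$:
\begin{equation}\tag{E2}\label{E2}
\rho_S\,\rho_{S'}\propto\rho_{S'}\,\rho_S\,.
\end{equation}

\paragraph{Uniformity.} For $D\geq3$ and every block $T$, with $i=\min T$:
\begin{equation}\tag{E3}\label{E3}
\Tr_i(L_T)\,\psi\propto\psi\,,\qquad L_T=\begin{cases}\prod_{c\in T\setminus i}\rho_{\ov c}&\text{if }|T|\geq3,\\ \rho_{\ov j}\,\rho_{ij}&\text{if }T=\{i,j\}.\end{cases}
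\end{equation}

\paragraph{Distributivity.} For all pairwise disjoint non-empty sets $T$, $\{j\}$ and $S$, except when $T=\{i\}$ and $S=\ov{ij}$:
\begin{equation}\tag{E4}\label{E4}
\Tr_S\bigl(M\rho_{\ov j}\bigr)\propto\Tr_S(M)\,\rho_{\ov{S\cup j}}\,,\qquad M=\begin{cases}\prod_{c\in T}\rho_{\ov c}&\text{if }|T|\geq2,\\ \rho_{\ov i}\,\rho_{ij}&\text{if }T=\{i\}.\end{cases}
\end{equation}

The sizes of these equations are respectively $3$, $4$, $\max\{5,2|T|-1\}$ and $\max\{6,2|T|+2\}$. The families \eqref{E2} and \eqref{E3} are empty for $D=2$. The family \eqref{E4} is empty for $D\leq3$, and in it $|T|\leq D-2$. Hence all the sizes are at most $2D-1$.

\subsection{A family built from hypercubes}

Let $(S_1,\dots,S_m)$ be a partition of $[D]$ into $m\geq3$ non-empty parts. Let $Q$ be the $D$-colored graph with vertex set $\{0,1\}^m$, in which $\epsilon$ is white if $|\epsilon|=\sum_a\epsilon_a$ is even, and two vertices that differ only in coordinate $a$ are joined by one edge of each color in $S_a$. Set
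\begin{equation}
U=\{\epsilon\in\{0,1\}^m:\ \epsilon_1+\epsilon_2+\epsilon_3\leq1\}.
\end{equation}
Cut the edges between $U$ and its complement $U'$. Let $X_Q$ be the part on $U$, and let $Y_Q$ be the part on $U'$ with black and white exchanged. The last family consists of the equations
\begin{equation}\tag{E5}\label{E5}
X_Q(\psi)\propto Y_Q(\psi),
\end{equation}
one for each such partition. They have size $2^{m-1}$. We will use three properties of this construction.
\begin{enumerate}
\item[(a)] For a block $B$, the edges with colors in $B$ split $Q$ into connected components, which we call \emph{$B$-subcubes}. They are the subcubes whose free coordinates are the $a$ with $S_a\cap B\neq\emptyset$.
\item[(b)] The intersection of a subcube with $U$, or with $U'$, is connected or empty. Indeed, $U$ is stable under lowering a coordinate, and $U'$ under raising one.
\item[(c)] Every facet $\{\epsilon_a=0\}$ or $\{\epsilon_a=1\}$ meets both $U$ and $U'$.
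\end{enumerate}

\begin{defi}
We denote by $\mathsf S_D$ the spread that Lem.~\ref{lem:CS} associates with all the equations \eqref{E1}--\eqref{E5}. Its order is at most $k_D$.
\end{defi}

\subsection{Evaluation on hypergraph-tensor states}

\begin{prop}\label{prop:HT}
Every HT state obeys \eqref{E1}--\eqref{E5}.
\end{prop}
\begin{proof}
By Lem.~\ref{lem:CS}, we may assume that $\psi=\GHZ_{B,n}$, the parties outside $B$ being one-dimensional. Let $\Gamma$ be the projector onto $\psi$. For $A\subset B$, let $\Delta_A$ be the projector onto the span of the basis vectors whose indices agree on $A$. These projectors commute and fix $\psi$. Writing $\doteq$ for equality up to a positive factor, we have
\begin{equation}\label{eq:GHZ}
\rho_S\doteq\begin{cases}\Gamma&\text{if }B\subset S,\\ \Delta_{B\cap S}&\text{otherwise,}\end{cases}\qquad
\Delta_A\Delta_{A'}=\Delta_{A\cup A'}\ \text{ if }A\cap A'\neq\emptyset,\qquad
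\Tr_S\Delta_A\doteq\Delta_{A\setminus S}\,.
\end{equation}
Up to a positive factor, a product of reduced density matrices is therefore either $\Gamma$ or a product of projectors $\Delta_A$ over disjoint sets $A$, and any partial trace of it is a projector that fixes $\psi$. This proves \eqref{E1}--\eqref{E3}.

For \eqref{E4}, suppose first that $j\notin B$. Then $M\rho_{\ov j}\doteq\Gamma$, so the left side is $\doteq\rho_{\ov S}$. The right side is $\Tr_S(M)\rho_{\ov S}\doteq\rho_{\ov S}$, because $\Tr_S(M)$ acts on $\cH_{\ov S}$ and is a positive multiple of a projector fixing $\psi$. Suppose now that $j\in B$. If $T\not\subset B$, or if $T=\{i\}$ and $B=\{i,j\}$, then $M\doteq\Gamma$. In the remaining cases, the factors of $M$ are projectors $\Delta_A$ whose sets $A$ all contain $j$ and together cover $B$, so $M\doteq\Delta_B$. Either way, $M\rho_{\ov j}\doteq M$ and $\Tr_S(M)\Delta_{B\setminus(S\cup j)}=\Tr_S(M)$. Both sides of \eqref{E4} are then $\doteq\Tr_S(M)$.

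For \eqref{E5}, only the legs with colors in $B$ matter, and each of them lies in one $B$-subcube. By (a) and (b), both $X_Q(\psi)$ and $Y_Q(\psi)$ are positive multiples of the same tensor. Its entry is $1$ if legs in the same $B$-subcube always carry the same index, and $0$ otherwise.
\end{proof}

That the weights label the orbits of HT states is known \cite{CCL1}. We need a bound on the degree.

\begin{lem}\label{lem:weights}
If $\psi_\alpha\equiv_D\psi_\beta$, then $\alpha=\beta$.
\end{lem}
\begin{proof}
For a block $T$, the quantity $\Tr\prod_{c\in T}\bigl(\rho_{\ov c}/\Tr\rho_{\ov c}^2\bigr)$ is a ratio of products of invariants of degree at most $D$. By \eqref{eq:GHZ} and multiplicativity, its value on $\psi_\alpha$ is $\prod_{B\supseteq T}\alpha(B)$ if $|T|\geq3$, and $\alpha(T)\prod_{B\supseteq T}\alpha(B)$ if $|T|=2$. These numbers determine $\alpha(T)$ by downward induction on $|T|$.
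\end{proof}

\section{Characterization of \texorpdfstring{$D$}{D}-partite hypergraph-tensor states by one spread}\label{sec:charac}

\begin{theo}\label{thm:main}
Let $D\geq2$, and let $\psi$ be a finite-dimensional $D$-partite pure state. Then $\mathsf S_D(\psi)=0$ if and only if $\psi$ is an HT state.
\end{theo}

The proof is completed in Sec.~\ref{sec:conclusion}. In Secs.~\ref{sec:algebras} and \ref{sec:reduction}, we assume that $D\geq3$ and that $\psi$ obeys \eqref{E1}--\eqref{E4}. We also restrict each $\cH_c$ to the support of $\rho_c$.

\subsection{Preliminaries: local algebras}\label{sec:algebras}

By \eqref{E1} and the Schmidt decomposition, each $\rho_S$ is a multiple of a projector. In particular $\rho_i=1/N_i$, where $N_i=\dim\cH_i$. Write $\tau(a)=\Tr(a)/N_i$ for $a\in\End(\cH_i)$. The map $a\mapsto a\psi$ is then an isometry for the inner product $\tau(a^\dagger b)$, and in particular it is injective. Define
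\begin{equation}
V_S=\End(\cH_S)\,\psi=\cH_S\otimes\supp\rho_{\ov S}\,.
\end{equation}
These spaces increase with $S$, and $V_\emptyset=\mathbb C\psi$, $V_{\ov i}=\cH$. The orthogonal projector $\Pi_S$ onto $V_S$ is a positive multiple of $\rho_{\ov S}$. Applying both sides of \eqref{E2} to $\psi$ shows that the proportionality constant in that equation is $1$. The pairs not covered by \eqref{E2} commute trivially, so \emph{all the $\Pi_S$ commute}.

For $i\notin S$, consider the operators of party $i$ whose action on $\psi$ can be reproduced by the parties in $S$:
\begin{equation}
\cA_i(S)=\{a\in\End(\cH_i):\ a\psi\in V_S\}.
\end{equation}

\begin{lem}\label{lem:algebras}
Let $i\neq j$ and $S,S'\subset\ov i$.
\begin{enumerate}
\item $\cA_i(S)$ is the set of operators on $\cH_i$ that commute with $\Pi_S$. In particular, it is a unital $*$-algebra.
\item If $S\cap S'=\emptyset$, then $\cA_i(S)$ and $\cA_i(S')$ commute.
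\item $\cA_i(\ov{ij})$ is the commutant of $\cA_i(j)$ in $\End(\cH_i)$.
\item The relation $a\psi=b\psi$ defines a $*$-anti-isomorphism $a\mapsto b$ from $\cA_i(j)$ onto $\cA_j(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. If $a$ commutes with $\Pi_S$, then $a\psi\in V_S$. Conversely, if $a\psi\in V_S$, then $aV_S=\End(\cH_S)a\psi\subset V_S$, so $(1-\Pi_S)a\Pi_S=0$. In Hilbert--Schmidt norm,
\[
\|\Pi_Sa(1-\Pi_S)\|^2-\|(1-\Pi_S)a\Pi_S\|^2=\Tr\bigl(\Pi_S[a,a^\dagger]\bigr).
\]
The right side is a multiple of $\tau([a,a^\dagger])=0$. Hence $\Pi_Sa(1-\Pi_S)=0$ as well.

2. Let $a\psi=b\psi$ and $a'\psi=b'\psi$, with $b$ acting on $\cH_S$ and $b'$ on $\cH_{S'}$. Then $aa'\psi=b'b\psi=bb'\psi=a'a\psi$.

3. By item 1, $\cA_i(\ov{ij})$ consists of the operators that commute with $\rho_{ij}$, or equivalently with $\Tr_j(b\rho_{ij})$ for all $b\in\End(\cH_j)$. Taking inner products with the vectors $a\psi$ shows that $\Pi_i\,b\psi=N_i\Tr_j(b\rho_{ij})\,\psi$. Since $\Pi_i$ and $\Pi_j$ commute, $\Pi_iV_j=V_i\cap V_j$. The operators $\Tr_j(b\rho_{ij})$ therefore form exactly $\cA_i(j)$.

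4. The relation defines a linear bijection. It reverses products, because $aa'\psi=b'b\psi$. It preserves adjoints, because $\|(a-b)^\dagger\psi\|^2-\|(a-b)\psi\|^2=\langle\psi,([a,a^\dagger]+[b,b^\dagger])\psi\rangle=0$.
\end{proof}

We next single out the classical information shared by a non-empty set $T$ of parties. Choose $i\in T$ and put
\begin{equation}
W_T=\bigcap_{c\in T}V_c\ \cap\ \bigcap_{j\neq i}V_{\ov{ij}}\,,\qquad\cN_T=\{a\in\End(\cH_i):\ a\psi\in W_T\}.
\end{equation}
Since $V_c\subset V_{\ov{ij}}$ for $c\notin\{i,j\}$, we have
\begin{equation}\label{eq:W}
W_{ij}=V_i\cap V_j\cap V_{\ov{ij}}\,,\qquad W_T=\bigcap_{c\in T}V_c\quad\text{if }|T|\geq3 .
\end{equation}
Thus $W_T=\cN_T\psi$ does not depend on the choice of $i$, and $W_{T\cup j}=W_T\cap V_j$. The projector onto $W_T$ is a product of projectors $\Pi_S$. By Lem.~\ref{lem:algebras}, each $\cN_T$ is a unital $*$-algebra, $\cN_i$ is the joint commutant of the $\cA_i(j)$, and $\cN_{ij}$ is the center of $\cA_i(j)$. In particular, $\cN_T$ is abelian for $|T|\geq2$.

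\begin{lem}\label{lem:distributive}
Let $i\in T$, and let $S$ be non-empty and disjoint from $T$. Then $\cN_T\cap\cA_i(S)$ is the algebra generated by the $\cN_{T\cup j}$ with $j\in S$.
\end{lem}
\begin{proof}
The algebra $\cN_T\cap\cA_i(S)$ contains these $\cN_{T\cup j}$, and the case $|S|=1$ holds by definition. By induction, it is enough to take $j\notin T\cup S$ and $n\in\cN_T\cap\cA_i(S\cup j)$, and to show that $n$ lies in the algebra generated by $\cN_{T\cup j}$ and $\cN_T\cap\cA_i(S)$. If $T=\{i\}$ and $S=\ov{ij}$, then $\cN_T\subset\cA_i(S)$ and there is nothing to prove. Otherwise \eqref{E4} is available.

The operator $M$ in \eqref{E4} is a positive multiple of a projector whose range contains $W_T$. By \eqref{eq:W}, $M\rho_{\ov j}$ is a positive multiple of the projector onto $W_{T\cup j}$. For any positive operator $Z$, the range of $1_S\otimes\Tr_S Z$ is spanned by the images of the range of $Z$ under $\End(\cH_S)$. The range of the left side of \eqref{E4} is therefore spanned by $\End(\cH_S)\cN_{T\cup j}\psi=\cN_{T\cup j}V_S$.

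The projector $\Pi_{S\cup j}$ commutes with $M$ and acts trivially on $\cH_S$, so it commutes with $\Tr_S(M)$. The range of the right side of \eqref{E4} is thus the intersection of the ranges of its two factors, and it contains $n\psi$. Hence
\[
n\psi=\sum_rz_rv_r\,,\qquad z_r\in\cN_{T\cup j}\,,\quad v_r\in V_S\,.
\]
Let $P$ be the projector onto $W_T$. It commutes with each $z_r$, because $W_T$ is invariant under the $*$-algebra $\cN_T$. It also commutes with $\Pi_S$, so $Pv_r=a_r\psi$ with $a_r\in\cN_T\cap\cA_i(S)$. Applying $P$ gives $n\psi=\sum_rz_ra_r\psi$, that is, $n=\sum_rz_ra_r$.
\end{proof}

\begin{lem}\label{lem:uniform}
For every block $T$, the minimal projectors of $\cN_T$ all have the same trace. For $i<j$, the simple summands of $\cA_i(j)$ all have the same size, which we denote by $\alpha(ij)$.
\end{lem}
\begin{proof}
Let $\mathcal C\simeq\bigoplus_xM_{d_x}(\mathbb C)$ be a unital $*$-subalgebra of $\End(\cH_i)$, with minimal central projectors $P_x$. Let $L$ be an operator such that $L\Pi_i$ is the projector onto $\mathcal C\psi$. For any $\tau$-orthonormal basis $(e_r)$ of $\End(\cH_i)$, we have $\sum_re_r^\dagger Le_r=N_i\Tr_i(L)$. Choose a basis that extends a basis of $\mathcal C$ made of normalized matrix units. Then $Le_r\psi$ equals $e_r\psi$ if $e_r\in\mathcal C$, and $0$ otherwise. Hence
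\begin{equation}\label{eq:index}
N_i\Tr_i(L)\,\psi=\sum_{e_r\in\mathcal C}e_r^\dagger e_r\,\psi=\sum_x\frac{d_x^2}{\tau(P_x)}\,P_x\psi\,.
\end{equation}
First take $i=\min T$ and $\mathcal C=\cN_T$. By \eqref{eq:W}, we can take for $L$ a multiple of $L_T$. Here $d_x=1$, so \eqref{E3} says that $\tau(P_x)$ is constant. Next take $\mathcal C=\cA_i(j)$ and $L=\Pi_j$. Then $\Tr_i(L)$ is a multiple of $\rho_{\ov{ij}}$, so \eqref{E1} says that $d_x^2/\tau(P_x)$ is constant. The $P_x$ are now the minimal projectors of $\cN_{ij}$, which have equal traces. Hence $d_x$ is constant.
\end{proof}

\subsection{Reduction to twisted states}\label{sec:reduction}

\begin{prop}\label{prop:structure}
Let $D\geq3$. If $\psi$ obeys \eqref{E1}--\eqref{E4}, then $\psi\simLU\psi_{\alpha,\theta}$ for some weight function $\alpha$ and some $2$-intersecting phase function $\theta$.
\end{prop}
\begin{proof}
\emph{Step 1: Bell pairs.} Let $i<j$. By Lem.~\ref{lem:uniform}, $\cA_i(j)$ is generated by its center and a unital $*$-subalgebra $\cM_{ij}\simeq M_{\alpha(ij)}(\mathbb C)$. Let $\cM_{ji}\subset\cA_j(i)$ be the image of $\cM_{ij}$ under the anti-isomorphism of Lem.~\ref{lem:algebras}. For fixed $i$, the full matrix algebras $\cM_{ij}$, $j\neq i$, commute with each other. Hence
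\[
\cH_i=\Bigl(\bigotimes_{j\neq i}\mathbb C^{\alpha(ij)}\Bigr)\otimes\cK_i\,,
\]
where $\cM_{ij}$ is the full algebra of the factor labeled by $j$. In suitable orthonormal bases, the anti-isomorphism $\cM_{ij}\to\cM_{ji}$ is the transposition. The only vectors of $\mathbb C^n\otimes\mathbb C^n$ annihilated by all the operators $a\otimes1-1\otimes a^{\mathsf T}$ are the multiples of $\sum_y\ket{yy}$. Therefore
\[
\psi=\Bigl(\bigotimes_{i<j}\GHZ_{ij,\alpha(ij)}\Bigr)\otimes\phi\,,\qquad\phi\in\cK_1\otimes\cdots\otimes\cK_D\,.
\]
The algebra $\cN_i$ commutes with the $\cM_{ij}$, so it acts on $\cK_i$. By Lem.~\ref{lem:distributive} with $T=\{i\}$ and $S=\ov i$, it is generated by the $\cN_{ij}$. These are abelian and commute with each other, so $\cN_i$ is abelian. An operator on $\cK_i$ that commutes with $\cN_i$ commutes with all the $\cN_{ij}$ and $\cM_{ij}$, hence with all the $\cA_i(j)$, and so it belongs to $\cN_i$. Thus $\cN_i$ is the algebra of all diagonal operators in some orthonormal basis $\ket{x_i}$ of $\cK_i$.

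\medskip
\emph{Step 2: independent variables.} Write $\phi=\sum_x\phi(x)\ket{x_1\cdots x_D}$, and equip the support of $\phi$ with the probability $|\phi(x)|^2$. An element of $\cN_i$ is a function of $x_i$, hence a random variable, and its expectation is given by $\tau$. A random variable $f$ acts on $\psi$ by multiplying $\phi(x)$ by $f(x)$, and it is determined by $f\psi$. Since $\cN_T\psi=W_T$, each $\cN_T$ becomes an algebra of random variables that does not depend on the party $i\in T$ used to define it. For $|T|\geq2$, its atoms are equiprobable by Lem.~\ref{lem:uniform}.

Order $\cB$ by non-increasing size. We construct, in this order, independent uniform variables $y_B\in\{1,\dots,\alpha(B)\}$ such that $\cN_B$ is generated by the $y_{B'}$ with $B'\supseteq B$. Suppose that this has been done for the blocks preceding $B$. Let $\cN_{>B}\subset\cN_B$ be the algebra generated by the $\cN_{B\cup j}$ with $j\notin B$; it consists of the constants if $B=[D]$. It is generated by the $y_{B'}$ with $B'\supsetneq B$, so its atoms are equiprobable. Each of them therefore contains the same number of atoms of $\cN_B$. Call this number $\alpha(B)$, and define $y_B$ by numbering the atoms of $\cN_B$ inside each atom of $\cN_{>B}$. Then $y_B$ is uniform, it is independent of $\cN_{>B}$, and together with $\cN_{>B}$ it generates $\cN_B$.

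Let $g$ be a function on $\{1,\dots,\alpha(B)\}$ whose values sum to zero. The vector $g(y_B)\psi$ lies in $W_B$ and is orthogonal to $\cN_{>B}\psi$. By Lem.~\ref{lem:distributive}, or trivially if $B=[D]$, we have $\cN_{>B}\psi=W_B\cap V_{\ov B}$. The projectors onto $W_B$ and $V_{\ov B}$ commute, so
\begin{equation}\label{eq:orthogonal}
g(y_B)\,\psi\ \perp\ V_{\ov B}\,.
\end{equation}
Every block preceding $B$ meets $\ov B$. Hence $h\psi\in V_{\ov B}$ for every function $h$ of the earlier variables, and \eqref{eq:orthogonal} shows that $y_B$ is independent of these variables. This completes the construction.

Since $\cN_{ij}\subset\cA_i(\ov{ij})$, Lem.~\ref{lem:distributive} shows that $\cN_{ij}$ is generated by the $\cN_{ijc}$ with $c\notin\{i,j\}$. Therefore $\cN_i$ is generated by the $y_B$ with $B\ni i$. Every value of $x_i$ has positive probability, so the basis of $\cK_i$ can be relabeled by the tuples $(y_B)_{B\ni i}$. The support of $\phi$ is then identified with $\Omega$, on which $|\phi|^2$ is uniform. This is the form \eqref{eq:twisted}.

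\medskip
\emph{Step 3: disjoint blocks.} We show by induction on $|B|$ that $\delta_B\delta_{B'}\theta=0$ whenever $B,B'\in\cB$ are disjoint. Write $y=(u,y_B,z,w)$, where $u$ collects the variables of the blocks strictly contained in $B$, $z$ those of the blocks meeting both $B$ and $\ov B$, and $w$ those of the blocks contained in $\ov B$. By the induction hypothesis, no non-zero component of $\theta$ involves both $u$ and $w$. For fixed $z$, $w$ and $w'$, the difference
\[
\eta(y_B)=\theta(u,y_B,z,w')-\theta(u,y_B,z,w)
\]
is thus independent of $u$. The parties in $\ov B$ jointly hold $z$ and $w$, so $b=\ket{z,w}\bra{z,w'}$ is an operator on $\cH_{\ov B}$. By \eqref{eq:orthogonal}, $\langle\psi,g(y_B)\,b\,\psi\rangle=0$ whenever the values of $g$ sum to zero. This inner product is a positive multiple of $\sum_{y_B}g(y_B)e^{\ii\eta(y_B)}$. Hence $\eta$ is constant, which is the claim.
\end{proof}

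\subsection{Elimination of the phases}

\begin{prop}\label{prop:cube}
Let $3\leq m\leq D$, and let $\theta$ be $(m-1)$-intersecting. If $\psi_{\alpha,\theta}$ obeys \eqref{E5} for all partitions into $m$ parts, then $\theta$ is $m$-intersecting.
\end{prop}
\begin{proof}
Let $B_1,\dots,B_m\in\cB$ have empty intersection. We must show that $\delta_{B_1}\cdots\delta_{B_m}\theta=0$, and by hypothesis we may assume that any $m-1$ of these blocks intersect. Assigning each party to a block that misses it gives a partition $(S_1,\dots,S_m)$ with $S_a\cap B_a=\emptyset$. The part $S_b$ contains the non-empty set $\bigcap_{a\neq b}B_a$. So all the parts are non-empty, and $B_a$ meets every part other than $S_a$. We use \eqref{E5} for this partition.

We first simplify the state. Suppose that, for some $a$, all the blocks of a family $\cF$ meet $S_a$. Then $\theta_\cF$ can be removed by a unitary on $\cH_{S_a}$. This does not affect \eqref{E5}, in which the colors of $S_a$ always run in parallel. It does not affect $\delta_{B_1}\cdots\delta_{B_m}\theta$ either, because $B_a\notin\cF$. We remove all such components.

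Each remaining family $\cF$ with $\theta_\cF\neq0$ contains, for every $a$, a block that misses $S_a$. None of its blocks misses two parts, since otherwise at most $m-1$ of its blocks would have empty intersection. The blocks of size two, and the blocks that miss at least two parts, therefore split off as GHZ tensor factors. By Lem.~\ref{lem:CS} we may discard them. The blocks $B_1,\dots,B_m$ are retained, and for every retained block $B$, each $B$-subcube is a facet or the whole cube.

Let $y\in\Omega$ and $\epsilon\in\{0,1\}^m$. Let $y^\epsilon$ be obtained from $y$ by resetting $y_{B_a}$ to $1$ for each $a$ with $\epsilon_a=0$. Label the vertex $\epsilon$ of $Q$ by $y^\epsilon$. The labels at the two ends of an edge in direction $a$ differ at most in $y_{B_a}$, which no party in $S_a$ holds. The labeling thus assigns an index to every edge, and in particular it selects one entry of $X_Q$ and the corresponding entry of $Y_Q$.

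No other labeling of $U$ contributes to this entry of $X_Q$. Indeed, by (b), the variable $y_B$ of a contributing labeling is constant on the intersection of $U$ with each $B$-subcube. By (c), this intersection carries a leg with color in $B$, whose index fixes the constant. The same holds for $U'$ and $Y_Q$. As $|U|=|U'|$, the two entries have the same non-zero modulus, and their quotient is
\[
\exp\Bigl(\ii\sum_{\epsilon\in\{0,1\}^m}(-1)^{|\epsilon|}\theta(y^\epsilon)\Bigr)=\exp\bigl(\ii(-1)^m\,\delta_{B_1}\cdots\delta_{B_m}\theta(y)\bigr).
\]
By \eqref{E5}, this quotient does not depend on $y$. It equals $1$ at $y=(1,\dots,1)$, which concludes the proof.
\end{proof}

\subsection{Proof of the characterization and consequences}\label{sec:conclusion}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lem.~\ref{lem:CS}, $\mathsf S_D(\psi)=0$ if and only if $\psi$ obeys \eqref{E1}--\eqref{E5}. HT states do so by Prop.~\ref{prop:HT}. Conversely, suppose that $\psi$ obeys these equations. If $D=2$, then \eqref{E1} says that the entanglement spectrum is flat, so $\psi$ is HT. If $D\geq3$, Prop.~\ref{prop:structure} gives $\psi\simLU\psi_{\alpha,\theta}$ with $\theta$ $2$-intersecting. Applying Prop.~\ref{prop:cube} for $m=3,\dots,D$ shows that $\theta$ is $D$-intersecting. By Lem.~\ref{lem:Helly}, $\psi\simLU\psi_\alpha$.
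\end{proof}

\begin{cor}\label{cor:factors}
The state $\psi\otimes\phi$ is HT if and only if both $\psi$ and $\phi$ are HT. Every pure state obtained from an HT state by local operations is HT.
\end{cor}
\begin{proof}
The spread $\mathsf S_D$ is non-negative, additive under tensor products, and an $\LO$-monotone.
\end{proof}

\begin{rem}
For $D=3$, the spaces $W_T$ with $|T|\geq2$ all coincide, the family \eqref{E4} is empty, and every phase function can be removed locally. The proof then needs only \eqref{E1} for single parties, \eqref{E2} for sets of two parties, and \eqref{E3} for $T=[3]$. Hence the tripartite HT states are exactly the zeros of the following spread of order five, where $\{c,c',c''\}=[3]$:
\begin{equation}
\sum_{c=1}^3\ln\frac{\Tr\rho_c^3}{(\Tr\rho_c^2)^2}+\sum_{c=1}^3\ln\frac{\Tr(\rho_{cc'}^2\rho_{cc''}^2)}{\Tr[(\rho_{cc'}\rho_{cc''})^2]}+\ln\frac{\|\Tr_1(\rho_{13}\rho_{12})\,\psi\|^2}{|\Tr(\rho_{23}\rho_{13}\rho_{12})|^2}\,.
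\end{equation}
The last term is the vertex-contraction spread of the graph $K_{3,3}$ from \cite[Sec.~3.1]{CCL2}.
\end{rem}

\section{Invariants of bounded degree and optimality of the order}\label{sec:optimal}

\subsection{States that agree with a hypergraph-tensor state up to a given degree}

We need a version of the standard lower bound on the support of a null design \cite{FP}.

\begin{lem}\label{lem:trade}
Let $t\geq0$, and let $\mu$ be a non-zero real function on a finite product set. Suppose that the marginal of $\mu$ on every set of at most $t$ coordinates vanishes. Then the support of $\mu$ has at least $2^{t+1}$ points.
\end{lem}
\begin{proof}
The values of $\mu$ sum to zero, so its support has at least two points. This settles the case $t=0$. For $t\geq1$, choose a coordinate in which two points of the support differ. Restricting $\mu$ to the two corresponding values of this coordinate gives two non-zero functions with disjoint supports. Each of them satisfies the hypothesis for $t-1$, and we conclude by induction.
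\end{proof}

\begin{theo}\label{thm:fibres}
Let $D\geq3$, $k\geq2D-1$ and $t=\lfloor\log_2k\rfloor+1$. Let $\alpha$ be a weight function and $\psi$ a finite-dimensional $D$-partite pure state. The following are equivalent:
\begin{enumerate}
\item $\psi\equiv_k\psi_\alpha$;
\item $\psi\simLU\psi_{\alpha,\theta}$ for some $t$-intersecting phase function $\theta$.
\end{enumerate}
\end{theo}
\begin{proof}
Note that $2^{t-1}\leq k<2^t$.

$2\Rightarrow1$. Let $k(G)\leq k$. Call a labeling $v\mapsto y(v)\in\Omega$ of the vertices of $G$ \emph{admissible} if the ends of every edge of color $c$ agree on all the $y_B$ with $B\ni c$. Up to a factor that does not depend on $\theta$,
\[
\Tr_G(\psi_{\alpha,\theta})=\sum_{y\text{ admissible}}\exp\Bigl(\ii\sum_vs(v)\,\theta(y(v))\Bigr),
\]
where $s(v)=1$ for white vertices and $s(v)=-1$ for black ones. Fix an admissible labeling and a family $\cF$ with $\theta_\cF\neq0$. For $\xi\in\prod_{B\in\cF}\{1,\dots,\alpha(B)\}$, let $\mu(\xi)$ be the sum of $s(v)$ over the vertices whose label restricts to $\xi$.

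Any $t$ or fewer blocks of $\cF$ share a party $c$. The edges of color $c$ match the white vertices with the black ones and preserve the variables of these blocks. The corresponding marginal of $\mu$ therefore vanishes. The support of $\mu$ has at most $2k<2^{t+1}$ points, so $\mu=0$ by Lem.~\ref{lem:trade}. It follows that $\sum_vs(v)\theta_\cF(y(v))=0$. Summing over $\cF$, every term of the expansion equals $1$, and $\Tr_G(\psi_{\alpha,\theta})=\Tr_G(\psi_\alpha)$.

$1\Rightarrow2$. By Lem.~\ref{lem:CS} and Prop.~\ref{prop:HT}, $\psi$ obeys those equations among \eqref{E1}--\eqref{E5} that have size at most $k$. They include \eqref{E1}--\eqref{E4}, and \eqref{E5} for $m\leq\min\{t,D\}$. By Props.~\ref{prop:structure} and \ref{prop:cube} and Lem.~\ref{lem:Helly}, $\psi\simLU\psi_{\beta,\theta}$ for some $\beta$ and some $t$-intersecting $\theta$. The first part of the proof gives $\psi_\beta\equiv_k\psi\equiv_k\psi_\alpha$, so $\beta=\alpha$ by Lem.~\ref{lem:weights}.
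\end{proof}

\subsection{The optimal degree}

\begin{theo}\label{thm:optimal}
Let $D\geq2$ and $k_D=\max\{2D-1,2^{D-1}\}$.
\begin{enumerate}
\item If $\psi\equiv_{k_D}\psi_\alpha$, then $\psi\simLU\psi_\alpha$.
\item There are a weight function $\alpha$ and a non-HT state $\psi$ such that $\psi\equiv_{k_D-1}\psi_\alpha$.
\end{enumerate}
In particular, $\mathsf S_D$ has order exactly $k_D$, and no family of spreads of smaller order, finite or infinite, characterizes the HT states.
\end{theo}
\begin{proof}
1. We have $\mathsf S_D(\psi)=\mathsf S_D(\psi_\alpha)=0$. By Thm.~\ref{thm:main}, $\psi\simLU\psi_\beta$ for some $\beta$, and Lem.~\ref{lem:weights} gives $\beta=\alpha$.

2. \emph{Case $D=2$.} The entanglement spectra $(\frac23,\frac16,\frac16)$ and $(\frac12,\frac12)$ have the same first two moments, and only the second is flat.

\emph{Case $D=3$.} Let $\phi_d=\GHZ_{12,d}\otimes\GHZ_{13,d}\otimes\GHZ_{23,d}$. We use a direct sum of such states, of the type that appears in the quantum double example of \cite{Akella}. Place $\phi_1$ and $\phi_7$ in orthogonal subspaces at each party, and set
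\[
\psi=\frac{\phi_1+7\phi_7}{\sqrt{50}}\,,\qquad\alpha(123)=2,\qquad\alpha(12)=\alpha(13)=\alpha(23)=5 .
\]
Let $G$ be connected, with degree $k$ and with $F$ bicolored cycles. Then $\chi=F-k$ is the Euler characteristic of a closed connected orientable surface, so it is even and at most $2$. Since $\Tr_G(\phi_d)=d^{F-3k}$ and $G$ is connected,
\[
\Tr_G(\psi)=50^{-k}\,(1+7^\chi),\qquad\Tr_G(\psi_\alpha)=2^{1-k}\,5^{F-3k}=50^{-k}\cdot2\cdot5^\chi .
\]
If $k\leq4$, then $F\geq3$ forces $\chi\in\{0,2\}$, and the two values agree. Hence $\psi\equiv_4\psi_\alpha$. If $\psi$ were HT, Lem.~\ref{lem:weights} would give $\psi\simLU\psi_\alpha$. But the graph of the fifth moment of the partial transpose of $\rho_{12}$ has $k=5$, $F=3$ and $\chi=-2$, and the two values differ on it.

\emph{Case $D\geq4$.} Set $\alpha(\ov c)=2$ for every party $c$, and let all the other weights be $1$. Take $\psi=\psi_{\alpha,\theta}$ with
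\[
\theta(y)=\pi\prod_{c=1}^D(y_{\ov c}-1).
\]
The only non-zero component of $\theta$ is indexed by the family $\{\ov 1,\dots,\ov D\}$. Any $D-1$ of these blocks intersect, but all $D$ do not. So $\theta$ is $(D-1)$-intersecting and not $D$-intersecting. Thm.~\ref{thm:fibres} applies with $k=2^{D-1}-1\geq2D-1$ and $t=D-1$, and gives $\psi\equiv_{k_D-1}\psi_\alpha$. By Prop.~\ref{prop:cube}, $\psi$ violates \eqref{E5} for $m=D$. By Prop.~\ref{prop:HT}, it is not HT.
\end{proof}

\section{Outlook on stability}

The results above concern exact equalities. It is natural to ask for a spread $R$ such that $R(\psi)\leq\varepsilon$ forces $\psi$ to be close to an HT state, with an error that tends to zero with $\varepsilon$ uniformly in the local dimensions. We have not proved such a statement, even for $D=3$. The robustness obtained in \cite{Akella} comes from compactness and holds at fixed dimensions. Following our route would require, as a first step, a version of Lem.~\ref{lem:algebras} for projectors that commute only approximately.

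The question raised in \cite{Akella} of recognizing stabilizer states of more than three parties is also distinct from the one solved here. For $D\geq4$, stabilizer states need not be HT, and $\mathsf S_D$ does not vanish on those that are not.

\begin{thebibliography}{99}

\bibitem{CCL1} S.~Carrozza, J.~Chevrier and L.~Lionni, \emph{Tensor invariants for multipartite entanglement classification}, arXiv:2604.02269 (2026).

\bibitem{Harrow} A.~W.~Harrow, \emph{Entanglement spread and clean resource inequalities}, in XVIth International Congress on Mathematical Physics, World Scientific (2010).

\bibitem{CCL2} S.~Carrozza, J.~Chevrier and L.~Lionni, \emph{Multipartite entanglement spreads}, arXiv:2610.12271 (2026).

\bibitem{Akella} S.~Akella, \emph{Tripartite nonlocal magic from reflected and negativity spectra}, arXiv:2611.13071 (2026).

\bibitem{Zou} Y.~Zou, K.~Siva, T.~Soejima, R.~S.~K.~Mong and M.~P.~Zaletel, \emph{Universal tripartite entanglement in one-dimensional many-body systems}, Phys. Rev. Lett. \textbf{126}, 120501 (2021).

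\bibitem{BFG} S.~Bravyi, D.~Fattal and D.~Gottesman, \emph{GHZ extraction yield for multipartite stabilizer states}, J. Math. Phys. \textbf{47}, 062106 (2006).

\bibitem{BV} S.~Bravyi and M.~Vyalyi, \emph{Commutative version of the local Hamiltonian problem and common eigenspace problem}, Quantum Inf. Comput. \textbf{5}, 187--215 (2005).

\bibitem{Jonsson} B.~J\'onsson, \emph{Distributive sublattices of a modular lattice}, Proc. Amer. Math. Soc. \textbf{6}, 682--688 (1955).

\bibitem{GKS} A.~Gadde, V.~Krishna and T.~Sharma, \emph{New multipartite entanglement measure and its holographic dual}, Phys. Rev. D \textbf{106}, 126001 (2022).

\bibitem{BNS} L.~Babai, N.~Nisan and M.~Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. \textbf{45}, 204--232 (1992).

\bibitem{FP} P.~Frankl and J.~Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. \textbf{4}, 21--23 (1983).

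\end{thebibliography}

\end{document}
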